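\documentclass{amsart}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{enumitem}
\usepackage{dsfont, mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}

\def\CC{\mathscr{C}}
\def\BB{\mathscr{B}}
\def\DD{\mathscr{D}}
\def\EE{\mathscr{E}}
\def\RR{\mathscr{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\one{\mathds 1}
\def\Map{\operatorname{Map}}
\def\Hom{\operatorname{Hom}}
\def\End{\operatorname{End}}
\def\Fun{\operatorname{Fun}}
\def\Mod{\operatorname{Mod}}
\def\Alg{\operatorname{Alg}}
\def\Ind{\operatorname{Ind}}
\def\Sym{\operatorname{Sym}}
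\def\id{\mathrm{id}}
\def\Sp{\mathrm{Sp}}
\def\cof{\operatorname{cof}}
\def\coker{\operatorname{coker}}
\def\colim{\operatorname{colim}}
\def\Supp{\operatorname{Supp}}
\def\Spc{\operatorname{Spc}}
\def\Spec{\operatorname{Spec}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}
\newcommand{\ideal}[1]{\langle #1 \rangle_\otimes}

\title[Compactly central localisations]{The classification of compactly central localisations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Longbottom showed that compactly central localisations correspond to closed Thomason subsets of the Balmer spectrum for spectra and for schemes with an ample family of line bundles, and asked for which categories this holds. We prove that it holds for every stable rigid category.

We then remove both rigidity and stability. If a presentably symmetric monoidal $\infty$-category is compactly generated and tensor products of compact objects are compact, then a smashing localisation is compactly central exactly when it is generated by finitely many maps between compact objects. Equivalently, it is finite and its idempotent algebra is finitely presented. Two counterexamples show that neither the hypothesis on tensor products nor the finiteness of the localisation can be omitted.
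\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper $\CC$ is a presentably symmetric monoidal $\infty$-category, with unit $\one$, internal hom $\hom(-,-)$, and subcategory of compact objects $\CC^\omega$. It is assumed stable only where we say so. As in \cite{longbottom}, \emph{rigid} means that $\CC$ is compactly generated and an object is compact if and only if it is dualisable. We write $DE$ for the dual of $E$. When $\CC$ is stable, $\ideal{E}$ denotes the localising tensor ideal generated by $E$. Subsection \ref{subsec: background} recalls what is known about central maps, and Subsection \ref{subsec: results} states our results.

\subsection{Background on central maps}\label{subsec: background}

A localisation $L$ of $\CC$ is \emph{smashing} if it is given by tensoring with an idempotent algebra $L\one$. Its local objects are then the $L\one$-modules (\cite{ha} Proposition 4.8.2.10). Longbottom \cite{longbottom} calls a map $\alpha: \one \to A$ \emph{central} if
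\[\alpha \otimes \id_A \simeq \id_A \otimes \alpha: A \to A \otimes A.\]
In ordinary categories, this says that $A \otimes -$ is well-pointed in the sense of Kelly \cite{kelly}. Let $J_\alpha$ be the free $\E_1$-algebra on the $\E_0$-algebra $\alpha$. We use the following facts, none of which needs stability.

\begin{prop}[\cite{longbottom} Lemmas 2.14, 2.19, 2.26 and Corollaries 2.20, 2.24]\label{prop: recall}
Let $\alpha: \one \to A$ be central, and let $L$ be any smashing localisation.
\begin{enumerate}[label=(\arabic*)]
\item The algebra $J_\alpha$ is idempotent, and $\alpha$ is a local equivalence for the smashing localisation $L_\alpha := J_\alpha \otimes -$. \label{recall: idem}
\item An object $X$ is $L_\alpha$-local if and only if $\alpha \otimes \id_X$ is an equivalence, if and only if $\alpha \otimes \id_X$ has a left inverse. \label{recall: local}
\item Let $B$ be an $\E_n$-algebra, $1 \leq n \leq \infty$. The space of $\E_n$-maps $L\one \to B$ is contractible if $B$ is $L$-local, and is empty otherwise. \label{recall: maps}
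\end{enumerate}
\end{prop}

We say that $\alpha$ \emph{presents} $L_\alpha$. Call a map $\alpha: \one \to A$ \emph{compact} if it is a compact object of $\CC_{\one/}$. For stable $\CC$ this means that $\cof \alpha$ is compact, as in \cite{longbottom} Definition 2.44. For compactly generated $\CC$ with compact unit it means that $A$ is compact. A localisation is \emph{compactly central} if some compact central map presents it.

Suppose that $\CC$ is stable and rigid. The \emph{support} of $L$ is the union of the subsets $\Supp(E)$ of the Balmer spectrum $\Spc(\CC^\omega)$, taken over the compact $L$-acyclic objects $E$. Taking supports embeds the compactly central localisations into the closed Thomason subsets of $\Spc(\CC^\omega)$, that is, the closed subsets with quasicompact complement. The main theorems of \cite{longbottom} say that this embedding is onto for $\Sp_{(p)}$, for $\Sp$, and for $D(X)$ when $X$ is a quasicompact quasiseparated (qcqs) scheme with an ample family of line bundles. The proofs combine a nilpotence theorem with Smith-Toda complexes or with sections of line bundles. Question 4.12 of \cite{longbottom} asks for which categories the embedding is a bijection.

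\subsection{Main results}\label{subsec: results}

Our first result is that no hypothesis is needed in the setting of that question.

\begin{mainthm}[Theorem \ref{thm: rigid}]\label{main: rigid}
For every stable rigid $\CC$, taking supports is a bijection from compactly central localisations of $\CC$ to closed Thomason subsets of $\Spc(\CC^\omega)$. The localisation with support $\Supp(E)$ is presented by the compact central map
\[\alpha_E: \one \to \cof(\ev_E: DE \otimes E \to \one).\]
In particular, the classification holds for $D(X)$ for every qcqs scheme $X$.
\end{mainthm}

The map $\alpha_E$ is central as it stands, without passing to a tensor power. We also show that an arbitrary map $\one \to A$ in a stable category has a central tensor power if and only if it is tensor-nilpotent on its own cofibre (Theorem \ref{thm: powers}).

Theorem \ref{main: rigid} relies on cofibre sequences and duals, but the definition of a compactly central localisation involves neither. Our main theorem dispenses with both. Call $\CC$ \emph{compactly monoidal} if it is compactly generated and the tensor product of any two compact objects is compact. The unit need not be compact. Besides rigid categories, examples include motivic spectra over a qcqs base, $K(n)$-local spectra, connective spectra, and the ordinary category of modules over a commutative ring.

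A localisation is \emph{finite} if it is generated by a set of maps between compact objects. We call it \emph{finitely generated} if it is generated by the maps $g \otimes \id_X$, where $X$ is arbitrary and $g$ runs over a finite set of maps between compact objects. In the stable case the latter condition says that $\ker L = \ideal{E}$ for a single compact object $E$.

\begin{mainthm}[Theorem \ref{thm: classification}]\label{main: general}
Let $\CC$ be compactly monoidal, not necessarily stable, and let $1 \leq n \leq \infty$. The following are equivalent for a smashing localisation $L$ of $\CC$:
\begin{enumerate}[label=(\arabic*)]
\item $L$ is compactly central;
\item $L$ is finitely generated;
\item $L$ is finite and $L\one$ is a compact object of $\Alg_{\E_n}(\CC)$.
\end{enumerate}
\end{mainthm}

This lets us answer Longbottom's question beyond the rigid case, where the support map can fail to be onto. A \emph{weak coring} is an object $F$ with a map $f: F \to \one$ such that $f \otimes \id_F$ has a section.

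\begin{mainthm}[Theorem \ref{thm: supports}]\label{main: supports}
Let $\CC$ be stable and compactly monoidal, with compact unit. Taking supports is a bijection from compactly central localisations of $\CC$ to those subsets of $\Spc(\CC^\omega)$ which are supports of compact weak corings.
\end{mainthm}

As an unstable application, we show that compactly central localisations of the ordinary category of $R$-modules correspond to affine immersions of finite presentation into $\Spec R$ (Corollary \ref{cor: modules}).

There are two natural ways in which one might try to strengthen Theorem \ref{main: general}. One could delete the word ``finite'' from (3), or one could ask that (1) and (2) be equivalent for every $\CC$. Both statements are false.

\begin{mainthm}[Theorems \ref{thm: example fp} and \ref{thm: example fg}]\label{main: examples}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item There is a stable rigid category with a smashing localisation $L \not\simeq \id$ such that $L\one$ is a compact $\E_n$-algebra for all $1 \leq n \leq \infty$, but no nonzero compact object is acyclic.
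\item There is a compactly generated stable category with a finitely generated smashing localisation which is not compactly central.
\end{enumerate}
\end{mainthm}

Several ingredients have earlier sources. Infinite tensor powers of maps like $\alpha_E$ are used to build idempotents by Mathew-Naumann-Noel (\cite{mnn} Section 3) and by Hogancamp (\cite{hogancamp} Section 4). Maps which are nilpotent on their cones, and the dual of $\alpha_E$ in particular, are studied by Balmer \cite{balmersurj}. What we add to these is the relationship with centrality. Weak corings are dual to the weak rings of \cite{bsy} Section 4. In the unstable setting, Anel-Biedermann-Finster-Joyal \cite{abfj} treat the related problem of building left exact localisations from maps \emph{into} the unit. To\"en and Vezzosi show that localising a commutative ring spectrum away from a perfect module gives a compact algebra (\cite{tv} Section 2.1), which is a case of (2)$\implies$(3). Finally, Theorem \ref{main: examples} uses Deligne's categories in the way that Barthel-Hyslop-Ramzi \cite{bhr} and Coulembier \cite{coulembier} use them to disprove the Nerves of Steel conjecture. Our proof that there are no compact acyclics is Coulembier's argument, applied to a different algebra.

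\subsection{Structure of the paper}
Section \ref{sec: central} relates centrality to weak corings and to nilpotence, and proves Theorem \ref{main: rigid}. Section \ref{sec: general} proves Theorems \ref{main: general} and \ref{main: supports}. Section \ref{sec: examples} constructs the two examples of Theorem \ref{main: examples}.

\section{Central maps and weak corings}\label{sec: central}

In Subsection \ref{subsec: unital} we introduce a slightly stronger form of centrality, which in a stable category can be tested on the cofibre. Subsection \ref{subsec: rigid} applies this test to evaluation maps, and Subsection \ref{subsec: powers} deals with tensor powers. We first record how to identify the localisation that a central map presents.

\begin{lem}\label{lem: kernel}
Let $\alpha: \one \to A$ be central. An object $Y$ is $L_\alpha$-local if and only if $\hom(\alpha, Y): \hom(A, Y) \to Y$ is an equivalence. If $\CC$ is stable, then $\ker L_\alpha = \ideal{\cof \alpha}$.
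\end{lem}

\begin{proof}
Every map $\alpha \otimes \id_X$ is a local equivalence, by Proposition \ref{prop: recall} \ref{recall: idem}. So if $Y$ is local then $\Map(X, \hom(\alpha, Y))$ is an equivalence for all $X$. Conversely, a section of $\hom(\alpha, Y)$ is adjoint to a left inverse of $\alpha \otimes \id_Y$, and then $Y$ is local by Proposition \ref{prop: recall} \ref{recall: local}.

In the stable case this says that the local objects form the right orthogonal of $\ideal{\cof\alpha}$. This ideal is generated as a localising subcategory by a set of objects, so it is the kernel of a localisation. That localisation has the same local objects as $L_\alpha$.
\end{proof}

\subsection{Unitally central maps}\label{subsec: unital}

The category $\CC_{\one/} \simeq \Alg_{\E_0}(\CC)$ is symmetric monoidal under the tensor product of $\CC$ (\cite{ha} Example 3.2.4.4), and its unit is its initial object. We refer to its maps and homotopies as \emph{unital}. For any $\alpha: \one \to A$, the maps $\alpha \otimes \id_A$ and $\id_A \otimes \alpha$ are unital.

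\begin{defn}
A map $\alpha: \one \to A$ is \emph{unitally central} if $\alpha \otimes \id_A$ and $\id_A \otimes \alpha$ are homotopic in $\CC_{\one/}$.
\end{defn}

Suppose that $\CC$ is stable, and extend $\alpha$ to a cofibre sequence
\begin{equation}\label{eq: sequence}
F \xrightarrow{f} \one \xrightarrow{\alpha} A \xrightarrow{q} Z \xrightarrow{\delta} \Sigma \one.
\end{equation}
For $Y \in \CC_{\one/}$, let $[A, Y]_u$ be the set of unital homotopy classes of unital maps. The space of unital maps is a fibre of $\Map(A, Y) \to \Map(\one, Y)$. Hence $[A, Y]_u$ is either empty or a torsor under the group $[Z, Y]$, and the action is natural in $Y$. Thus two unital maps $A \to Y$ have a \emph{difference} in $[Z, Y]$, which vanishes exactly when they are unitally homotopic.

\begin{prop}\label{prop: criterion}
Let $\CC$ be stable. In the notation of \eqref{eq: sequence}, the following are equivalent:
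\begin{enumerate}[label=(\arabic*)]
\item $\alpha$ is unitally central;
\item $\alpha \otimes \id_Z \simeq 0$;
\item $f: F \to \one$ is a weak coring.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Z \simeq \Sigma F$, the cofibre sequence $F \otimes F \to F \to A \otimes F$ shows that (2) and (3) are equivalent.

Write $i = \alpha \otimes \id_A$ and $j = \id_A \otimes \alpha$. Consider the following squares in $\CC_{\one/}$, of which the second is the tensor product of $A$ with the first:
\[
\begin{array}{ccc}
\one & \xrightarrow{\ \alpha\ } & A \\
\big\downarrow & & \phantom{\scriptstyle q}\big\downarrow{\scriptstyle q} \\
0 & \longrightarrow & Z
\end{array}
\qquad\qquad
\begin{array}{ccc}
A & \xrightarrow{\ j\ } & A \otimes A \\
\big\downarrow & & \phantom{\scriptstyle p}\big\downarrow{\scriptstyle p} \\
0 & \longrightarrow & A \otimes Z.
\end{array}
\]
The first square is a pushout, and the second factors the unit of $A \otimes Z$ through $0$. So restriction along $q$ is a bijection $[Z, A \otimes Z] \cong [A, A \otimes Z]_u$. The second square is a pullback. So a unital map $g: A \to A \otimes A$ lifts unitally along $j$ if and only if $p \circ g$ corresponds to zero under this bijection. The natural transformation $\alpha \otimes -$ maps the first square to the second, and shows that $p \circ i$ corresponds to $\alpha \otimes \id_Z$. Therefore (2) holds if and only if $i$ lifts unitally along $j$. In particular (1) implies (2).

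Assume (2), and choose a unital map $u: A \to A$ with $i \simeq j \circ u$ unitally. Let $v \in [Z, A]$ be the difference of $u$ and $\id_A$. By naturality, the difference of $i$ and $j$ is
\[j \circ v \simeq v \otimes \alpha \simeq (v \otimes \id_A) \circ (\id_Z \otimes \alpha).\]
This vanishes by a second application of (2), so (1) holds.
\end{proof}

For example, the degree $2$ map of the sphere spectrum is central. It is not unitally central, because the identity of the mod $2$ Moore spectrum has order $4$.

\subsection{The rigid case}\label{subsec: rigid}

Proposition \ref{prop: criterion} reduces the construction of central maps to the construction of weak corings, and every dualisable object supplies one.

\begin{prop}\label{prop: dualisable}
Let $\CC$ be stable and let $E \in \CC$ be dualisable. Then $\alpha_E: \one \to \cof(\ev_E)$ is unitally central, and the localisation it presents has kernel $\ideal{E}$. If $E$ is compact, so is $\alpha_E$.
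\end{prop}

\begin{proof}
Put $F = DE \otimes E$. By a triangle identity, $\id_E \otimes \ev_E: E \otimes F \to E$ has the section $\coev_E \otimes \id_E$. Tensoring with $DE$ shows that $\ev_E: F \to \one$ is a weak coring, so $\alpha_E$ is unitally central. The same section exhibits $E$ as a retract of $E \otimes F$. Hence $\ideal{E} = \ideal{F}$, and this is the kernel by Lemma \ref{lem: kernel}. Finally $\Map(F, -) \simeq \Map(E, E \otimes -)$ preserves filtered colimits when $E$ is compact.
\end{proof}

\begin{thm}\label{thm: rigid}
Let $\CC$ be stable and rigid. Taking supports is a bijection from compactly central localisations of $\CC$ to closed Thomason subsets of $\Spc(\CC^\omega)$. Its inverse sends $\Supp(E)$ to the localisation presented by $\alpha_E$.
\end{thm}

\begin{proof}
Let $\alpha$ be compact and central. By \cite{longbottom} Lemma 4.25 and Corollary 4.10, $L_\alpha$ is the unique finite smashing localisation with support $\Supp(\cof \alpha)$, and this subset is closed Thomason. So the assignment is well defined and injective. Every closed Thomason subset is $\Supp(E)$ for some compact $E$ (\cite{longbottom} Lemma 4.6). By Proposition \ref{prop: dualisable} the map $\alpha_E$ is compact and central. Its cofibre $\Sigma DE \otimes E$ generates the same thick tensor ideal as $E$, so it has support $\Supp(E)$.
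\end{proof}

\begin{example}
For a qcqs scheme $X$, the category $D(X)$ is stable and rigid with Balmer spectrum $X$ (see \cite{longbottom} Subsection 4.2). So its compactly central localisations correspond to the closed subsets of $X$ with quasicompact complement, whether or not $X$ has an ample family. Theorem \ref{thm: rigid} applies equally to genuine $G$-spectra for a compact Lie group $G$, to stable module categories of finite groups, and to modules over any $\E_\infty$-ring. In $\Sp_{(p)}$, it shows that $\alpha_E$ presents $L_n^f$ for every finite spectrum $E$ of type $n+1$.
\end{example}

\subsection{Tensor powers}\label{subsec: powers}

The next Lemma does not need stability. Its proof is the rearrangement argument of \cite{longbottom} Corollary 3.12, carried out unitally.

\begin{lem}\label{lem: shuffle}
Let $\alpha: \one \to A$ be a map such that $\alpha \otimes \id_A \otimes \alpha^{\otimes m}$ and $\id_A \otimes \alpha \otimes \alpha^{\otimes m}$ are unitally homotopic. Then $\alpha^{\otimes N}$ is unitally central for every $N > m$.
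\end{lem}

\begin{proof}
Work in the homotopy category of $\CC_{\one/}$. A word consisting of $N$ letters $\alpha$ and $N$ letters $\id_A$ defines a map $A^{\otimes N} \to A^{\otimes 2N}$, by taking the tensor product of its letters. Suppose two such words differ by exchanging an adjacent $\alpha$ and $\id_A$. By naturality of the symmetry, the corresponding maps are obtained from
\[(\alpha \otimes \id_A) \otimes \alpha^{\otimes (N-1)} \otimes \id_A^{\otimes (N-1)} \quad \text{and} \quad (\id_A \otimes \alpha) \otimes \alpha^{\otimes (N-1)} \otimes \id_A^{\otimes (N-1)}\]
by applying one and the same pair of permutations to the source and the target. They are therefore equal, as $N - 1 \geq m$. A sequence of such exchanges leads from $\alpha^{\otimes N} \otimes \id_A^{\otimes N}$ to $\id_A^{\otimes N} \otimes \alpha^{\otimes N}$.
\end{proof}

\begin{thm}\label{thm: powers}
Let $\CC$ be stable, and let $\alpha: \one \to A$ be any map, with cofibre $Z$.
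\begin{enumerate}[label=(\arabic*)]
\item If $\alpha^{\otimes m} \otimes \id_Z \simeq 0$, then for every $N > m$ the map $\alpha^{\otimes N}$ is unitally central and presents the localisation with kernel $\ideal{Z}$.
\item If $\alpha^{\otimes N}$ is central for some $N \geq 1$, then $\alpha^{\otimes 2N} \otimes \id_Z \simeq 0$.
\end{enumerate}
\end{thm}

The case $N = 1$ of (2) appears in the proof of \cite{longbottom} Lemma 2.33.

\begin{proof}
For (1), let $e \in [Z, A \otimes A]$ be the difference of $\alpha \otimes \id_A$ and $\id_A \otimes \alpha$. The difference of the two maps in Lemma \ref{lem: shuffle} is then $e \otimes \alpha^{\otimes m}$. This factors through $\id_Z \otimes \alpha^{\otimes m} \simeq 0$, so $\alpha^{\otimes N}$ is unitally central. Its cofibre is an iterated extension of objects $A^{\otimes r} \otimes Z$, so the kernel of the localisation lies in $\ideal{Z}$ by Lemma \ref{lem: kernel}. Conversely $Z$ is acyclic, because the local equivalence $\alpha^{\otimes N} \otimes \id_Z$ is null.

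For (2), use the notation of \eqref{eq: sequence}. Take the homotopy $\id_A^{\otimes N} \otimes \alpha^{\otimes N} \simeq \alpha^{\otimes N} \otimes \id_A^{\otimes N}$, precompose with $\id_A \otimes \alpha^{\otimes (N-1)}$, and apply $q$ to the first factor of the target. Since $q \circ \alpha \simeq 0$, we find that $q \otimes \alpha^{\otimes (2N-1)} \simeq 0$. Hence $\id_Z \otimes \alpha^{\otimes (2N-1)}$ factors through $\delta$. It follows that $\id_Z \otimes \alpha^{\otimes 2N}$ factors through $\delta \otimes \alpha \simeq \Sigma\alpha \circ \delta \simeq 0$.
\end{proof}

\begin{remark}
This contains \cite{longbottom} Theorems 3.13 and 4.34. There $\CC$ is rigid, $\alpha$ is compact, and each member of a nilpotence-detecting family sends $\alpha$ to zero or to an isomorphism. Each member therefore kills $\alpha \otimes \id_Z$, so $\alpha^{\otimes m} \otimes \id_{Z^{\otimes m}} \simeq 0$ for some $m \geq 1$. As $Z$ is a retract of $Z^{\otimes m} \otimes (DZ)^{\otimes (m-1)}$, the hypothesis of (1) holds.
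\end{remark}

\section{Compactly central localisations without rigidity}\label{sec: general}

We now turn to Theorem \ref{main: general}. In the absence of duals we have no formula for a central map. Instead we approximate $L\one$ by compact objects of $\CC_{\one/}$, and show that a good enough approximation has a central tensor power.

\subsection{Finiteness conditions}\label{subsec: finiteness}

For a set $W$ of maps in $\CC$, let $L_W$ be the localisation whose local objects are the $Y$ such that $\hom(g, Y)$ is an equivalence for all $g \in W$. Its local equivalences form the smallest strongly saturated class which contains $W$ and is closed under tensoring with objects (\cite{htt} Proposition 5.5.4.15). In particular $L_W$ is compatible with the tensor product (\cite{ha} Proposition 2.2.1.9). So $L_W\one$ is the initial $L_W$-local $\E_\infty$-algebra, and every $L_W$-local object is a module over it.

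\begin{defn}
A localisation $L$ is \emph{finite} if there is a set $W$ of maps between compact objects such that an object $Y$ is local if and only if $\Map(g, Y)$ is an equivalence for all $g \in W$. It is \emph{finitely generated} if $L \simeq L_W$ for a finite set $W$ of maps between compact objects.
\end{defn}

For smashing localisations of a stable category, the first notion is Miller's \cite{miller}. The second says that $\ker L = \ideal{E}$ with $E$ compact, as one sees by taking $E = \bigoplus_{g \in W} \cof g$.

Suppose that $\CC$ is compactly monoidal and that $W$ consists of maps between compact objects. Then $Y$ is $L_W$-local if and only if $\Map(g \otimes \id_X, Y)$ is an equivalence for all $g \in W$ and $X \in \CC^\omega$. Hence $L_W$ is finite, and its local objects are closed under filtered colimits.

\begin{lem}\label{lem: compact tensor}
Let $\CC$ be compactly monoidal. If $\alpha: \one \to A$ and $\beta: \one \to B$ are compact maps and $Y \in \CC^\omega$, then $A \otimes Y \in \CC^\omega$ and $\alpha \otimes \beta$ is a compact map.
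\end{lem}

\begin{proof}
The forgetful functor $\CC_{\one/} \to \CC$ is conservative and preserves filtered colimits, so $\CC_{\one/}$ is compactly generated by the objects $\one \sqcup X$ with $X \in \CC^\omega$. These include the initial object, so every compact object of $\CC_{\one/}$ is obtained from them by pushouts and retracts. The constructions in the statement preserve pushouts and retracts in each of $\alpha$ and $\beta$. It remains to note that $(\one \sqcup X) \otimes Y \simeq Y \sqcup (X \otimes Y)$ and
\[(\one \sqcup X) \otimes (\one \sqcup X') \simeq \one \sqcup X \sqcup X' \sqcup (X \otimes X'). \qedhere\]
\end{proof}

\begin{lem}\label{lem: compact algebra}
Let $L$ be a smashing localisation of $\CC$ and let $\alpha: \one \to A$ be a compact map. Suppose that an $\E_1$-algebra $B$ is local if and only if there is a unital map $A \to B$. Then $L\one$ is compact in $\Alg_{\E_n}(\CC)$ for all $1 \leq n \leq \infty$.
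\end{lem}

\begin{proof}
By Proposition \ref{prop: recall} \ref{recall: maps}, it is enough to show that if a filtered colimit of $\E_n$-algebras $B_i$ is local, then some $B_i$ is local. The colimit can be computed in $\CC_{\one/}$ (\cite{ha} Corollary 3.2.3.2). So a unital map $A \to \colim B_i$ factors through some $B_i$.
\end{proof}

The next Lemma is a version of the small object argument.

\begin{lem}\label{lem: approximation}
Let $L$ be a finite localisation of $\CC$. Let $\EE \subseteq \CC_{\one/}$ be the full subcategory of compact maps $\one \to A$ which are local equivalences. Then $\EE$ is filtered and $\colim_{A \in \EE} A \simeq L\one$.
\end{lem}

\begin{proof}
The category $\EE$ is essentially small, contains the initial object, and is closed under pushouts. So it is filtered. Let $M$ be the colimit. The map $\one \to M$ is a local equivalence, and we must show that $M$ is local.

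Let $g: X \to Y$ be any local equivalence between compact objects. A map $X \to M$ factors through some $A \in \EE$. The pushout $A \sqcup_X Y$ again lies in $\EE$, so the map extends over $Y$. Thus
\[g^*: \Map(Y, M) \to \Map(X, M)\]
is surjective on $\pi_0$. The codiagonal $Y \sqcup_X Y \to Y$ is also a local equivalence between compact objects, and it induces the diagonal of $g^*$. By induction, all iterated diagonals of $g^*$ are surjective on $\pi_0$. Hence $g^*$ is an equivalence. Since $L$ is finite, $M$ is local.
\end{proof}

\subsection{Construction of central maps}\label{subsec: construction}

The following Proposition is the main step in the classification.

\begin{prop}\label{prop: construction}
Let $\CC$ be compactly monoidal. Every finitely generated smashing localisation $L$ of $\CC$ is presented by a compact unitally central map.
\end{prop}

\begin{proof}
Write $L \simeq L_W$, where $W$ is a finite set of maps between compact objects. Then $L$ is finite, so $L\one \simeq \colim_{A \in \EE} A$ as in Lemma \ref{lem: approximation}.

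\emph{Step 1: choosing an approximation.} Regard a map $g: X \to Y$ in $W$ as an object of the arrow category $\Fun(\Delta^1, \CC)$, on which $\CC$ acts by tensoring. There is a morphism $c: g \to \id_Y$ with components $g$ and $\id_Y$, and any morphism from $g$ to an invertible arrow factors through $c$. Since $L$ is smashing, the arrow $L\one \otimes g$ is invertible. So the morphism
\[g \to L\one \otimes g \simeq \colim_{A \in \EE} A \otimes g\]
factors through $c$. Both $g$ and $\id_Y$ are compact in the arrow category, because their sources and targets are compact. Hence there is some $\alpha: \one \to A$ in $\EE$ for which the morphism $\alpha \otimes g: g \to A \otimes g$ already factors through $c$. This property persists along maps in $\EE$. Since $W$ is finite and $\EE$ is filtered, we may fix one $\alpha$ which has it for every $g \in W$.

\emph{Step 2: the infinite tensor power.} Let $T$ be the colimit of
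\[\one \xrightarrow{\alpha} A \xrightarrow{\id \otimes \alpha} A^{\otimes 2} \xrightarrow{\id \otimes \id \otimes \alpha} A^{\otimes 3} \to \cdots.\]
For $g \in W$, the arrow $T \otimes g$ is the colimit of the arrows $A^{\otimes r} \otimes g$. By Step 1, the $r$th transition morphism factors, in the arrow category, through the invertible arrow $A^{\otimes r} \otimes \id_Y$. By cofinality $T \otimes g$ is a colimit of invertible arrows, so it is invertible.

The maps inverted by $T \otimes -$ form a strongly saturated class which is closed under tensoring with objects. We have just seen that it contains $W$, so it contains every $L$-local equivalence, and in particular $\one \to L\one$. Thus $T \simeq T \otimes L\one$ is $L$-local.

\emph{Step 3: centrality.} Since $\alpha$ is a local equivalence and $T$ is local, the space of unital maps $A \to T$ is contractible. So $\alpha \otimes \id_A$ and $\id_A \otimes \alpha$ become unitally homotopic after composing with $A^{\otimes 2} \to T$. By compactness of $\alpha$, they do so after composing with $A^{\otimes 2} \to A^{\otimes (m+2)}$ for some $m$. By Lemma \ref{lem: shuffle} the map $\beta = \alpha^{\otimes (m+1)}$ is unitally central, and by Lemma \ref{lem: compact tensor} it is compact.

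It remains to compare $L_\beta$ with $L$. If $X$ is $L$-local, then $\beta \otimes \id_X$ is an $L$-local equivalence between $L$-local objects, so it is an equivalence. If $\beta \otimes \id_X$ is an equivalence, then $X \simeq T \otimes X$, which is $L$-local because $T$ is. By Proposition \ref{prop: recall} \ref{recall: local}, $L_\beta$ and $L$ have the same local objects.
\end{proof}

\begin{thm}\label{thm: classification}
Let $\CC$ be compactly monoidal and let $1 \leq n \leq \infty$. The following are equivalent for a smashing localisation $L$ of $\CC$:
\begin{enumerate}[label=(\arabic*)]
\item $L$ is compactly central;
\item $L$ is finitely generated;
\item $L$ is finite and $L\one$ is compact in $\Alg_{\E_n}(\CC)$.
\end{enumerate}
When they hold, $L$ is presented by a compact unitally central map.
\end{thm}

\begin{proof}
Proposition \ref{prop: construction} gives (2)$\implies$(1) and the last sentence.

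For (1)$\implies$(3), let $\alpha: \one \to A$ be a compact central map presenting $L$. By Lemma \ref{lem: kernel} and compact generation, $Y$ is local if and only if $\Map(\alpha \otimes \id_X, Y)$ is an equivalence for all $X \in \CC^\omega$. The maps $\alpha \otimes \id_X$ have compact source and target by Lemma \ref{lem: compact tensor}, so $L$ is finite. An $\E_1$-algebra receives a unital map from $A$ if and only if it receives an $\E_1$-map from $J_\alpha$, if and only if it is local. So $L\one$ is compact by Lemma \ref{lem: compact algebra}.

For (3)$\implies$(2), let $W$ be a set of maps witnessing that $L$ is finite. Since $L$ is smashing, its local equivalences are closed under tensoring with objects, so $L \simeq L_W$. As $U$ runs over the finite subsets of $W$, the $\E_\infty$-algebras $L_U\one$ form a filtered diagram, by their universal properties. Its colimit is $L_U$-local for every $U$, since $L_U$-local objects are closed under filtered colimits. So the colimit is $L$-local and receives an $\E_n$-map from $L\one$. By compactness there is an $\E_n$-map $L\one \to L_U\one$ for some $U$. Every $L_U$-local object is a module over $L_U\one$, hence over $L\one$, and so it is $L$-local. The converse holds because $U \subseteq W$. Therefore $L \simeq L_U$.
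\end{proof}

\subsection{Supports and examples}\label{subsec: supports}

If $\CC$ is stable and compactly monoidal with compact unit, then $\CC^\omega$ has a Balmer spectrum \cite{balmer}, and we define the support of a localisation as in Subsection \ref{subsec: background}. Supports detect only the radical of a thick tensor ideal, and without rigidity such an ideal need not be radical. So injectivity in the next Theorem needs an argument.

\begin{thm}\label{thm: supports}
Let $\CC$ be stable and compactly monoidal, with compact unit. Taking supports is a bijection from compactly central localisations of $\CC$ to subsets of the form $\Supp(F)$ with $F$ a compact weak coring.
\end{thm}

\begin{proof}
By Theorem \ref{thm: classification}, Proposition \ref{prop: criterion} and Lemma \ref{lem: kernel}, the kernels of compactly central localisations are exactly the ideals $\ideal{F}$ with $F$ a compact weak coring. As a localising subcategory, $\ideal{F}$ is generated by the compact objects $F \otimes X$ with $X \in \CC^\omega$. So its compact objects form the thick tensor ideal of $\CC^\omega$ generated by $F$ (\cite{neeman} Lemma 2.2), and the localisation has support $\Supp(F)$.

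Suppose that $F$ and $F'$ are compact weak corings with the same support. Then some $F^{\otimes r}$ lies in the thick tensor ideal generated by $F'$ (\cite{balmer} Lemma 4.2). A weak coring is a retract of each of its positive tensor powers, so $F \in \ideal{F'}$. By symmetry $\ideal{F} = \ideal{F'}$.
\end{proof}

\begin{example}
Let $\CC = \Fun(\Delta^1, D(k))$ for a field $k$, with the pointwise tensor product, and let $E = (k \to 0)$. The compact arrows with zero target form a prime ideal containing $E$. So a compact object $F$ with $\Supp(F) = \Supp(E)$ has zero target. Every map from such an $F$ to the unit $\id_k$ is null, so $F$ can be a weak coring only if it is zero. But $\Supp(E)$ is nonempty, because $E$ is not tensor-nilpotent. Thus the closed Thomason subset $\Supp(E)$ is not the support of a compactly central localisation.
\end{example}

For a commutative ring $R$, the compactly central localisations of $D(R)$ come from quasicompact open subsets of $\Spec R$. In the ordinary category of modules, closed subschemes contribute as well.

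\begin{cor}\label{cor: modules}
The compactly central localisations of the ordinary category of $R$-modules are the functors $R' \otimes_R -$ for which $\Spec R' \to \Spec R$ is an immersion of finite presentation.
\end{cor}

\begin{proof}
Let $\alpha: R \to A$ be central with $A$ finitely presented. The algebra $R' = J_\alpha$ is finitely presented by Theorem \ref{thm: classification}, and its formation commutes with base change. Let $U \subseteq \Spec R$ be the open subset on which $\alpha$ is surjective. For $\mathfrak{p} \notin U$, Nakayama's lemma shows that $\alpha \otimes k(\mathfrak{p})$ is not surjective. A central map of vector spaces is zero or bijective, so $\alpha \otimes k(\mathfrak{p}) = 0$ and $R' \otimes k(\mathfrak{p}) = 0$. Thus $\Spec R'$ maps into $U$. Over an affine open subset of $U$, the map $\alpha$ is the quotient by an ideal, so it is idempotent and $J_\alpha \cong A$ there. Hence $\Spec R' \to U$ is a closed immersion.

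Conversely, an immersion of finite presentation identifies $\Spec R'$ with the closed subscheme of some $U = D(f_1) \cup \cdots \cup D(f_r)$ cut out by a finitely generated ideal $I \subseteq R$. The algebra $R'$ is idempotent, and an $R$-module $M$ is an $R'$-module if and only if $IM = 0$ and $M \to \Gamma(U, \widetilde{M})$ is bijective. The first condition says that $\hom(-, M)$ inverts $R \to R/I$. The second says that the local cohomology of $M$ along $(f_1, \ldots, f_r)$ vanishes in degrees $0$ and $1$. Local cohomology and Koszul cohomology first become nonzero in the same degree. So the second condition says that $\hom(-, M)$ inverts the map $\coker(\bigwedge^2 R^r \to R^r) \to R$ coming from the Koszul complex. The localisation is therefore finitely generated, and Theorem \ref{thm: classification} applies.
\end{proof}

\section{Two localisations which are not compactly central}\label{sec: examples}

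In this Section we prove Theorem \ref{main: examples}. Rationalisation of spectra is finite but not compactly central (\cite{longbottom} Theorem 3.23), so the condition on $L\one$ in Theorem \ref{thm: classification} (3) is needed. Subsection \ref{subsec: fp} shows that finiteness is needed too. Subsection \ref{subsec: fg} builds on that example to show that the hypothesis on tensor products of compact objects cannot be omitted.

Fix $t \in \C \setminus \Z$. Let $\RR_t$ be Deligne's category $\operatorname{Rep}(GL_t)$, the free idempotent complete $\C$-linear additive symmetric monoidal category on a dualisable object $V$ of dimension $t$. We use the following facts.
\begin{enumerate}[label=(\roman*)]
\item The category $\RR_t$ is semisimple abelian. Its simple objects $V_{\lambda, \mu}$ are indexed by pairs of partitions, have endomorphism ring $\C$, and include the unit (\cite{deligne} Th\'eor\`eme 10.5 and \cite{cw} Theorem 4.6.2). We call $|\lambda| - |\mu|$ the \emph{degree} and $|\lambda| + |\mu|$ the \emph{size} of $V_{\lambda, \mu}$. All simple summands of $V^{\otimes r} \otimes (DV)^{\otimes s}$ have degree $r - s$. So every object of $\Ind \RR_t$ is graded by degree, compatibly with morphisms and tensor products.
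\item There is a symmetric monoidal functor $\rho: \RR_t \to \RR_{t-1}$ with $\rho V = V' \oplus \one$, where primes denote the corresponding objects of $\RR_{t-1}$. The object $\rho V_{\lambda, \mu}$ is the direct sum of $V'_{\lambda, \mu}$ and simple objects of smaller size (\cite{deligne} Proposition 10.3 and \cite{coulembier} Lemma 3.1.8). \label{fact: restriction}
\end{enumerate}
Write $\DD_t$ for the derived $\infty$-category of $\Ind \RR_t$.

\subsection{A finitely presented idempotent algebra}\label{subsec: fp}

We start with the algebra of functions on pairs consisting of a vector and a covector whose pairing is $1$, and pass to a connected graded subalgebra.

\begin{constr}\label{constr: B}
Let $O$ be the commutative algebra in $\Ind \RR_t$ obtained from $\Sym(V \oplus DV)$ by setting the coevaluation $\one \to V \otimes DV$ equal to the unit. The projections $\rho V \to \one$ and $\rho DV \to \one$ respect this relation, so they define an algebra map $\epsilon: \rho O \to \one$. In particular $O \neq 0$, so the unit $\one \to O_0$ is injective. Put
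\[S = \one \oplus O_{>0} \subseteq O, \qquad Q = S/O_{>0}, \qquad \BB = \Mod_S(\DD_t).\]
The category $\BB$ is the derived category of $S$-modules. It is generated by the projective modules $S_W = S \otimes W$ with $W \in \RR_t$ simple. These are compact and dualisable and include the unit, so $\BB$ is stable and rigid.

Let $m: S_V \to S$ be the map induced by $V \to O_1$. Then $Q \otimes_S m = 0$, because the image of $m$ has positive degree. On the other hand $O \otimes_S m$ has a section, induced by the coevaluation $\one \to DV \otimes V \to O \otimes V$.
\end{constr}

All tensor products over $S$ below are derived.

\begin{thm}\label{thm: example fp}
The algebra $O$ is idempotent in $\BB$, and $L = O \otimes_S -$ has kernel $\ideal{Q} \neq 0$. Moreover $O$ is compact in $\Alg_{\E_n}(\BB)$ for all $1 \leq n \leq \infty$, and every compact $L$-acyclic object is zero. In particular $L$ is not compactly central.
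\end{thm}

\begin{proof}
\emph{Idempotence.} The map $O \otimes_S Q \otimes_S m$ is null and has a section, so its target $O \otimes_S Q$ is zero. The module $O/S$ lives in degrees $\leq 0$, and is the union of its submodules $(O/S)_{\geq -r}$. Each successive quotient is concentrated in one degree. It is therefore killed by $O_{>0}$, and so is a direct sum of modules $Q \otimes_S S_W$. Hence $O/S \in \ideal{Q}$ and $O \otimes_S (O/S) \simeq 0$. This says that $O$ is idempotent. We also obtain $\ker L = \ideal{O/S} \subseteq \ideal{Q} \subseteq \ker L$. It follows that an object $X$ is local if and only if $Q \otimes_S X \simeq 0$.

\emph{Compactness.} Let $\gamma: S \to S_{DV}$ be the dual of $m$. It is a compact map, $Q \otimes_S \gamma$ is null, and $O \otimes_S \gamma$ has a left inverse. By the last property the unit of $O$ factors through $\gamma$, and hence so does the unit of any local $\E_1$-algebra. Conversely, suppose that the unit of an $\E_1$-algebra $B$ factors through $\gamma$. Then the unit of the algebra $Q \otimes_S B$ is null, so $Q \otimes_S B \simeq 0$ and $B$ is local. Now apply Lemma \ref{lem: compact algebra}.

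\emph{Compact acyclics.} We follow the proof of \cite{coulembier} Proposition 3.2.1. Use $\epsilon$ to define
\[\Phi: \BB \to \DD_{t-1}, \qquad \Phi(M) = \one \otimes_{\rho S} \rho M.\]
Then $\Phi(S_W) \cong \rho W$. Since $\epsilon$ is defined on all of $\rho O$, the functor $\Phi$ factors through $L$. So it suffices to show that $\Phi(P) \not\simeq 0$ for every nonzero compact $P$.

The object $P$ is a retract of a bounded complex whose terms are finite direct sums of modules $S_W$. Taking the cone of the complementary idempotent, we see that $P \oplus \Sigma P$ is itself represented by such a complex. Choose a representative $K$ with as few summands $S_W$ as possible. For degree reasons,
\[\End_S(S_W) \cong \Hom(W, S_0 \otimes W) \cong \C.\]
So a nonzero component $S_W \to S_W$ of the differential of $K$ would be invertible, and cancelling it would give a smaller complex homotopy equivalent to $K$. Hence all such components vanish.

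Among the simple objects $W$ for which $S_W$ occurs in $K$, choose $W = V_{\lambda, \mu}$ of maximal size. By \ref{fact: restriction}, the complex of vector spaces $\Hom(V'_{\lambda, \mu}, \Phi K)$ has one basis element for each copy of $S_W$ in $K$, and the other summands contribute nothing. By the previous paragraph its differential is zero. So it has nonzero homology, and by semisimplicity so does $\Phi K$. Thus $\Phi(P) \not\simeq 0$.

The last assertion of the Theorem follows from Lemma \ref{lem: kernel}.
\end{proof}

\subsection{A finitely generated localisation}\label{subsec: fg}

We now enlarge $\BB$ so that the kernel of $L$ acquires a compact generator, while there is still no nonzero map from a compact acyclic object to the unit.

\begin{constr}\label{constr: C}
Let $G$ be the mapping cone of $m: S_V \to S$, and let $x: S \to G$ be the canonical map. Let $H = \Sym_S(G)$. This is a commutative dg $S$-algebra whose underlying complex consists of projective $S$-modules in nonnegative homological degrees. Declaring $G$ to be primitive makes $H$ a cocommutative Hopf algebra over $S$. Let $\CC = \Mod_H(\BB)$, with the symmetric monoidal structure given by $\otimes_S$ and the diagonal action of $H$. It is stable, and compactly generated by the modules $H \otimes_S S_W$.

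Restriction along the counit of $H$ is a symmetric monoidal functor $\tau: \BB \to \CC$. It preserves colimits and has left adjoint $S \otimes_H -$. The idempotent algebra $\tau O$ defines a smashing localisation $\widetilde{L}$ of $\CC$. Its kernel consists of the modules whose underlying object is $L$-acyclic, and it equals $\ideal{\tau(O/S)} = \ideal{\tau Q}$. Finally, let $E \in \CC^\omega$ be the cofibre of multiplication by $x - 1$ on $H$.
\end{constr}

\begin{thm}\label{thm: example fg}
The smashing localisation $\widetilde{L}$ has kernel $\ideal{E}$, but it is not compactly central.
\end{thm}

\begin{proof}
We have $x \circ m \simeq 0$, and $O \otimes_S m$ has a section. So $x$ becomes null in $O \otimes_S H$, and $x - 1$ becomes invertible. Thus $E$ is acyclic.

To see that $E$ generates the kernel, we show that $\tau Q \in \ideal{E}$. Since $Q \otimes_S m = 0$, there is an isomorphism of Hopf algebras $Q \otimes_S H \cong \C[x] \otimes \Lambda$ in $\DD_t$, where $\Lambda = \Sym(\Sigma V)$ has zero differential. For a $\Lambda$-module $N$ and a scalar $a \in \C$, let $N(a) \in \CC$ be the module $N$ on which $S$ acts through $Q$ and $x$ acts as $a$. Give $Q$ the trivial action of $\Lambda$, so that $Q(0) = \tau Q$. We have $Q \otimes_S E \simeq \Lambda(1)$. As $x$ is primitive, it follows that
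\[E \otimes_S Q(-1) \simeq \Lambda(1) \otimes_Q Q(-1) \simeq \Lambda(0).\]
Hence $\ideal{E}$ contains $\Lambda(0) \otimes_S \tau S_W \simeq (\Lambda \otimes W)(0)$ for every simple $W$. The modules $\Lambda \otimes W$ generate $\Mod_\Lambda(\DD_t)$ as a localising subcategory, and $N \mapsto N(0)$ preserves colimits. So $\ideal{E}$ contains every $N(0)$, and in particular $\tau Q$.

Now suppose that a compact central map $\beta$ presents $\widetilde{L}$. Its fibre $F$ is compact and acyclic. The object $S \otimes_H F$ of $\BB$ is compact, because $\tau$ preserves colimits. It is $L$-acyclic, because $O \otimes_S (S \otimes_H F) \simeq S \otimes_H (O \otimes_S F) \simeq 0$. By Theorem \ref{thm: example fp} it is zero. By adjunction, the map from $F$ to the unit $\tau S$ is null, so $\beta$ has a left inverse. Proposition \ref{prop: recall} \ref{recall: local} then shows that the unit is local, so $\widetilde{L}$ is the identity. This is impossible, since $\tau Q$ is a nonzero acyclic object.
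\end{proof}

\begin{remark}
The same adjunction shows that there is no nonzero map from a compact acyclic object to $\tau Q$, so $\widetilde{L}$ is not finite. We do not know whether, outside compactly monoidal categories, a smashing localisation which is both finite and finitely generated can fail to be compactly central.
\end{remark}

\end{document}
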